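# Subcompletions of representable relation algebras: four colours, five dimensions, and undecidability

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Call a relation algebra a *subcompletion* if it embeds in the completion [11] of an atomic representable relation algebra. Let RRA be the variety of representable relation algebras, and let $\mathsf V$ be the variety generated by the completions of all its members.

### Previous results

Hodkinson [5] showed that RRA is not closed under completions. Maddux [10] proved that a finite symmetric integral relation algebra is a subcompletion if it is a "special extension" of an algebra with a "flexible trio". He deduced that every finite Monk algebra with at least six colours is a subcompletion. His Problem 1 asks which finitely generated algebras embed in non-representable completions of atomic representable algebras, and whether any of them fails to be weakly representable. Later, Andréka and Németi [1] proved that $\mathsf V\neq\mathsf{RA}$, and Hodkinson [6] proved that $\mathsf V$ is not finitely axiomatisable.

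Hodkinson and Mikulás [7] showed that the class wRRA of weakly representable algebras is not closed under completions. This does not answer Maddux's question, which requires a representable dense subalgebra. Hirsch and Hodkinson [4, Ch. 17] showed that $\mathsf{RA}_n$ and $\mathbf S\mathsf{Ra}\mathsf{CA}_n$ are not closed under completions for $n\ge6$. For $n=4$ both classes equal RA, which is closed. To my knowledge the case $n=5$ has remained open.

### New results

**Theorem A.** Let $\mathbf A$ be an integral relation algebra. Suppose there is a nonzero $g\le 0'$ such that
$$g\cdot(x_1;x_2)\cdot(x_3;x_4)\cdot(x_5;x_6)\ne0\quad\text{for all nonzero }x_1,\dots,x_6\le0'\text{ with }x_5\le g.\tag{$*$}$$
Then $\mathbf A$ embeds in the completion of an atomic integral $\mathbf B\in\mathsf{RRA}$ that is generated by its atoms. If $\mathbf A$ is symmetric, so is $\mathbf B$. If $\mathbf A$ is finite, then $\mathbf B$ is countable and locally finite.

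Maddux's hypotheses imply $(*)$, and almost all finite symmetric integral relation algebras satisfy it (§4). For Monk algebras we obtain a complete classification.

**Theorem B.** Every Monk algebra with at least four colours, finite or infinite, embeds in a non-representable completion of an atomic representable algebra. A Monk algebra with three colours belongs to $\mathsf V$ if and only if none of its colours is split.

The next theorem answers Maddux's second question and settles the case $n=5$.

**Theorem C.** There is a symmetric integral relation algebra with ten atoms that lies in neither wRRA nor $\mathsf{RA}_5$, but embeds in the completion of a countable, locally finite, atomic, symmetric, integral representable algebra. In particular, $\mathsf{RA}_5$ and $\mathbf S\mathsf{Ra}\mathsf{CA}_5$ are not closed under completions.

Finally, no decidable condition characterises the finite integral subcompletions.

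**Theorem D.** Let $\mathcal C\subseteq\mathsf V$ contain all finite representable relation algebras. Then it is undecidable whether a finite integral relation algebra belongs to $\mathcal C$.

Theorem D implies the two statements about $\mathsf V$ quoted above. It also extends the undecidability of representability [3], whose proof uses non-integral algebras.

## 2. Preliminaries

A *scheme* is a set $S$ with an involution $x\mapsto\breve x$ and a set of triples, called *cycles*, closed under
$$(x,y,z)\mapsto(\breve x,z,y)\qquad\text{and}\qquad(x,y,z)\mapsto(z,\breve y,x).$$
Its complex algebra $S^+$ is the power set of $S\cup\{1'\}$. Its operations are completely additive and $1'$ is the identity. For $x,y\in S$, the product $x;y$ consists of all $z$ such that $(x,y,z)$ is a cycle, together with $1'$ if $y=\breve x$. The diversity atoms of an atomic integral relation algebra form a scheme $I$, and the algebra embeds in $I^+$.

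A *covering* $f:S'\to S$ is a surjection that preserves converse and cycles, and such that every cycle $(x,y,f(z'))$ is the image of a cycle $(x',y',z')$. Put $f(1')=1'$. Directly from the definitions, $X\mapsto f^{-1}(X)$ embeds $S^+$ in $S'^+$.

A *network* over $S$ labels the ordered pairs of distinct points of a set by elements of $S$, so that $N(v,u)=N(u,v)^\smile$ and $(N(u,v),N(v,w),N(u,w))$ is a cycle for all distinct $u,v,w$. It suffices to check one ordering of each triangle.

A *demand* consists of distinct points $v_1,v_2$ and a cycle $(x,y,N(v_1,v_2))$. A *witness* for it is a point $z$ with $N(v_1,z)=x$ and $N(z,v_2)=y$. A network is *saturated* if it has at least two points and every demand has a witness.

**Lemma 1.** Suppose that for all $x,y\in S$ there is a cycle $(x,y,z)$, and that $S$ has a saturated network. Then $S^+\in\mathsf{RRA}$.

*Proof.* Given a point $u$ and $x\in S$, choose $v\neq u$ and a cycle $(\breve x,N(u,v),y)$. Then $(x,y,N(u,v))$ is a cycle, so $u$ has an outgoing edge labelled $x$.

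Put $N(u,u)=1'$. The map $X\mapsto\{(u,v):N(u,v)\in X\}$ is a Boolean embedding that preserves converse and identity. It preserves composition off the diagonal because $N$ is a saturated network, and on the diagonal by the first paragraph. ∎

We build saturated networks from a single edge by adding witnesses one at a time, transfinitely if $S$ is infinite. We call $v_1,v_2$ the *parents* of the new point $z$. The edges from $z$ to its parents are prescribed, and our task is to label the edges $zw$ for all other old points $w$.

Our negative results use the following case of Monk's preservation theorem [11].

**Lemma 2.** Let $s,t$ be terms built from variables using meet, composition and converse. Suppose that $s\ne\emptyset$ implies $t\neq\emptyset$ whenever the variables denote binary relations. Then $s\le1;t;1$ holds in $\mathsf V$.

*Proof.* The inequality holds in the algebra of all relations on any set, hence in RRA. Each element of the completion of $\mathbf B\in\mathsf{RRA}$ is the join of the directed set of elements of $\mathbf B$ below it. Both sides of the inequality preserve directed joins, so it holds in the completion. Being an equation, it holds in $\mathsf V$. ∎

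## 3. The embedding lemma

The construction develops the "blow up and blur" idea of Andréka, Németi and Sayed Ahmed [2], using an inverse system of atom structures as in Hodkinson and Venema [8]. An atom of the new algebra is a sequence of increasingly precise descriptions of an old atom.

A *blurring* of a scheme $I$ is a scheme $\Lambda$ with a partial order, preserved by converse, such that:

- **(B1)** The minimal elements, with the induced converse and cycles, form $I$. Every element lies above a minimal one.
- **(B2)** If $(\alpha,\beta,\gamma)$ is a cycle and $\gamma'\le\gamma$, there is a cycle $(\alpha',\beta',\gamma')$ with $\alpha'\le\alpha$ and $\beta'\le\beta$.
- **(B3)** For each cycle $(a,b,c)$ of $I$ there are $\alpha\ge a$ and $\beta\ge b$ such that $(\alpha,\beta,\gamma)$ is a cycle for every $\gamma>c$.

For $n\ge1$, let $\Lambda_n$ be the scheme of weakly decreasing sequences of length $n$ in $\Lambda$, with converse and cycles defined coordinatewise.

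**Lemma 3.** Let $\Lambda$ be a blurring of $I$, and suppose $\Lambda_n^+\in\mathsf{RRA}$ for all $n$. Then $I^+$ embeds in the completion of an atomic integral $\mathbf B\in\mathsf{RRA}$ generated by its atoms. If converse is trivial on $\Lambda$, then $\mathbf B$ is symmetric. If $\Lambda$ is finite, then $\mathbf B$ is countable and locally finite.

*Proof.* Let $\Lambda_\omega$ be the scheme of infinite weakly decreasing sequences that reach a minimal element, again with coordinatewise structure.

*Truncation $\Lambda_\omega\to\Lambda_n$ is a covering.* It preserves converse and cycles, and is surjective by (B1). Let $z\in\Lambda_\omega$, and let $x,y\in\Lambda_n$ form a cycle with the truncation of $z$. By (B2), extend $x,y$ one coordinate at a time up to an index $k>n$ at which $z_k$ is minimal. By the symmetries of cycles, (B2) holds in all three positions. We can therefore lower the cycle $(x_k,y_k,z_k)$ to make $x_k$ minimal, and lower it again to make $y_k$ minimal. Entries that are already minimal do not change. Now continue $x$ and $y$ constantly.

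Thus $\Lambda_n^+$ is isomorphic to a subalgebra $\mathbf B_n$ of $\Lambda_\omega^+$, and $\mathbf B_1\subseteq\mathbf B_2\subseteq\cdots$. The union is representable because RRA is a variety. It contains every atom of $\Lambda_\omega^+$, since a sequence whose $n$th entry is minimal is determined by its first $n$ entries. Let $\mathbf B$ be the subalgebra generated by these atoms. It has the stated properties, and its completion is $\Lambda_\omega^+$.

*The eventual-value map $\Lambda_\omega\to I$ is a covering.* It is surjective and preserves converse and cycles. Let $z$ have eventual value $c$, let $(a,b,c)$ be a cycle, and take $\alpha,\beta$ from (B3). Put $(x_i,y_i)=(\alpha,\beta)$ when $z_i>c$, and $(x_i,y_i)=(a,b)$ when $z_i=c$. Then $(x,y,z)$ is the required cycle.

Hence $I^+$ embeds in $\Lambda_\omega^+$. ∎

We did not assume that $I^+$ is a relation algebra. This follows from the conclusion.

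## 4. Proofs of Theorems A and B

### Proof of Theorem A

We may assume that $\mathbf A$ is atomic, by passing to its canonical extension. This is integral, and symmetric if $\mathbf A$ is. It also satisfies $(*)$. Indeed, let $F_1,\dots,F_6$ be ultrafilters containing $0'$, with $g\in F_5$. The left sides of $(*)$ with $x_i\in F_i$ generate a proper filter, and any ultrafilter extending it is an atom below the required meet.

Let $I$ be the scheme of diversity atoms, and let $G$ be the set of atoms below $g$. Let $\Lambda$ consist of the nonempty subsets of $I$, ordered by inclusion, with elementwise converse. Declare $(X,Y,Z)$ a cycle if $X,Y,Z$ are the three projections of some set of cycles of $I$.

Condition (B1) is clear. For (B2), keep only those cycles whose third entry lies in the smaller set. By $(*)$, any two atoms, in any two positions, extend to a cycle. So $(I,I,Z)$ is a cycle for every $Z\in\Lambda$, which gives (B3).

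For $X,Y,X',Y'\in\Lambda$ put
$$\xi(X,Y,X',Y')=G\cap(X;Y)\cap(X';Y'),$$
and call sets of this form *large*. They are nonempty, and $\xi$ is monotone. We need two facts.

1. *If $L=\xi(X,Y,X',Y')$, then $(X,Y,L)$ and $(X',Y',L)$ are cycles.* Indeed, $L\subseteq X;Y$, and by $(*)$, $L$ meets $x;y$ for all $x\in X$ and $y\in Y$. The same holds for $X',Y'$.
2. *If $L,L'$ are large and $R\in\Lambda$, then $(L,R,L')$ is a cycle.* Indeed, let $r\in R$. By $(*)$, $L'$ meets $x;r$ for each $x\in L$, and $L$ meets $x';\breve r$ for each $x'\in L'$.

Now consider networks over $\Lambda_n$. When adding $z$ with parents $v_1,v_2$, define coordinatewise
$$N(z,w)=\xi\bigl(N(z,v_1),N(v_1,w),N(z,v_2),N(v_2,w)\bigr).$$
This sequence is weakly decreasing. Fact 1 handles the triangles $zv_iw$, and Fact 2 handles the triangles $zww'$. So there is a saturated network. Fact 1 also gives the other hypothesis of Lemma 1. Lemmas 1 and 3 complete the proof. ∎

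### Maddux's hypotheses imply $(*)$

In [10], $\mathbf E\subseteq\mathbf A$ are finite, symmetric and integral. The algebra $\mathbf E$ has a *flexible trio*: diversity atoms $a,b,c$ with squares $1$ and pairwise products $0'$, such that every other diversity atom has product $0'$ with at least two of them. The extension is *special*: for diversity atoms $e_1,e_2,e_3$ of $\mathbf E$ and atoms $x\le e_1$, $y\le e_2$ of $\mathbf A$, if $e_3\le e_1;e_2$ then $x;y$ meets $e_3$, and it contains $e_3$ unless $e_1=e_2=e_3$.

For such $x,y$, at least two members $e\ne e_1$ of the trio satisfy $e_1;e=0'$. They lie below $e_1;e_2$, hence below $x;y$. If $e_1$ is itself in the trio, then $e_1;e_1=1$ gives $e_1\le e_1;e_2$, so $x;y$ also meets $e_1$.

Therefore $(x_1;x_2)\cdot(x_3;x_4)$ contains a member of the trio, while $x_5;x_6$ meets all three members if $x_5\le a+b+c$. This is $(*)$ with $g=a+b+c$.

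### Almost all algebras satisfy $(*)$

The count is in the style of [9]. Form a symmetric scheme on $m$ labelled elements by making each three-element multiset a cycle independently with probability $1/2$. Fix $x_1,\dots,x_6$. Each other element lies in all three products with probability at least $1/8$, independently of the rest. So $(*)$ with $g=0'$ fails with probability at most $m^6(7/8)^{m-6}$.

The proof of Theorem A applies to every scheme satisfying $(*)$, so all these schemes give relation algebras. Hence the proportion of subcompletions among symmetric integral relation algebras on $m$ labelled diversity atoms tends to $1$.

### Proof of Theorem B

In a Monk algebra, $0'$ is partitioned into finitely many *colours*, and three diversity atoms form a cycle unless they all have the same colour. A colour is *split* if it contains more than one atom.

A product of two diversity atoms contains all colours but at most one. So with at least four colours, $(*)$ holds for $g=0'$. The resulting completion $\Lambda_\omega^+$ is infinite and simple. If it were representable, it would have a square representation on an infinite set. The colours would then give a finite edge-colouring with no monochromatic triangle, contradicting Ramsey's theorem.

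The unsplit three-colour algebra is representable on 13 points [10, §2]. Suppose instead that the colours are $a,b,c$ and that $a$ contains distinct atoms $a_1,a_2$. Regard $a_1,a_2,b,c$ for the moment as variables, and put
$$s_3=a_2\cdot(a_2;\breve b),\quad s_2=a_1\cdot(s_3;\breve b),\quad s_1=a_1\cdot(s_2;\breve b),\quad s=a_1\cdot(s_1;\breve c).$$
If $s$ is nonempty as a relation, there are points $o,z_0,\dots,z_4$ such that:

- $(o,z_i)\in a_1$ for $i=0,1,2$, and $(o,z_i)\in a_2$ for $i=3,4$;
- $(z_0,z_1)\in c$, and $(z_i,z_{i+1})\in b$ for $i=1,2,3$.

It follows that
$$\begin{aligned}
(z_1,z_3),(z_2,z_4)&\in k:=(\breve a_1;a_2)\cdot(b;b),\\
(z_0,z_3)&\in l:=(\breve a_1;a_2)\cdot(c;k),\\
(z_0,z_4)&\in m:=(\breve a_1;a_2)\cdot(l;b),\\
(z_0,z_2)&\in t:=(\breve a_1;a_1)\cdot(c;b)\cdot(l;\breve b)\cdot(m;\breve k).
\end{aligned}$$
By Lemma 2, $\mathsf V$ satisfies $s\le1;t;1$. In the Monk algebra, however, $s=a_1$, $k=c$, $l=b$ and $m=c$. Thus $t=\bar a\cdot0'\cdot\bar b\cdot\bar c=0$, and the algebra is not in $\mathsf V$. ∎

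## 5. Proof of Theorem C

Let $I=\{a,b,d,p,q,r,s,t,u\}$ and $\Lambda=I\cup\{D,P,U\}$, with trivial converse. The only strict inequalities are
$$d<D,\qquad p<P,\quad s<P,\qquad t<U,\quad u<U.$$
Every triple is a cycle except the permutations of the following *forbidden* triples, in which $x,x'$ range independently over $\{p,s,P\}$:

- **(F1)** $aax,\ axx',\ axr,\ xx'r$
- **(F2)** $bbq,\ bqq,\ qqr,\ bqd,\ bqD$
- **(F3)** $apt,\ apU,\ aPt$
- **(F4)** $uur,\ uUr$
- **(F5)** $pqD$

Give $I$ the induced cycles, and let $\mathbf A=I^+$. This algebra has ten atoms.

### Step 1: $\mathbf A$ is in neither wRRA nor $\mathsf{RA}_5$

The list gives
$$a;p=b+d+q+u,\qquad b;q=a+p+r+s+t+u,\qquad a;b=p;q=0'.$$
Also $aar$ and $bbr$ are cycles, and $uur$ is not. Hence
$$r\le(a;a)\cdot(b;b),\qquad a;b\le p;q,\qquad (a;p)\cdot(b;q)=u,\qquad r\cdot(u;u)=0.$$
This is a failure of the classical five-point condition (J), as we now spell out.

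A weak representation is an injective map to binary relations that preserves, in particular, meet, composition and converse. Suppose $\mathbf A$ has one, and let $(v_0,v_1)$ lie in $r$. There are a point $v_2$ joined to both $v_0,v_1$ by $a$, and a point $v_3$ joined to both by $b$. Since $a;b\le p;q$, there is $v_4$ with $(v_2,v_4)$ in $p$ and $(v_4,v_3)$ in $q$. Both $(v_0,v_4)$ and $(v_1,v_4)$ lie in $(a;p)\cdot(b;q)=u$. So $(v_0,v_1)$ lies in $u;u$. This proves $r\le u;u$, a contradiction.

Next suppose that $\mathbf A\in\mathsf{RA}_5$, so that $\mathbf A$ embeds in an atomic algebra with a five-dimensional relational basis. Such a basis is a set of $5\times5$ matrices of atoms satisfying $\mu_{ji}=\breve\mu_{ij}$ and $\mu_{ij}\le\mu_{ik};\mu_{kj}$. Every atom occurs as some $\mu_{01}$. If $\mu_{ij}\le x;y$ for atoms $x,y$, and $k\ne i,j$, then row and column $k$ can be changed, within the basis, to make $\mu_{ik}=x$ and $\mu_{kj}=y$.

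Start with $\mu_{01}\le r$, and change the indices $2,3,4$ in turn, just as we chose $v_2,v_3,v_4$. We obtain $\mu_{01}\le r\cdot(u;u)=0$, a contradiction.

### Step 2: $\Lambda$ is a blurring

Condition (B1) is clear. The families (F1) and (F2) are closed under raising and lowering entries. Inspecting (F3)–(F5) shows that the following table lists every way in which raising or lowering one entry turns a forbidden triple into a cycle.

| cycle obtained by lowering | forbidden triple | cycle obtained by raising |
|---|---|---|
| $apu$ | $apU$ | $aPU$ |
| $ast$ | $aPt$ | $aPU$ |
| $utr$ | $uUr$ | $UUr$ |
| $pqd$ | $pqD$ | $PqD$ |

In each row, the two steps change different positions. If lowering an entry of a cycle makes it forbidden, the left column repairs it by lowering another entry. This proves (B2).

If raising an entry of a cycle of $I$ makes it forbidden, the right column repairs it by raising another entry. Each element of $I$ has at most one label strictly above it, so this proves (B3).

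### Step 3: each $\Lambda_n^+$ is representable

Identify labels with constant sequences. A sequence with an entry in $\{a,b,q,r\}$ is constant. A sequence with an entry in $\{p,s,P\}$ has all its entries there; let $\mathcal P$ be the set of these sequences. For $x\in\mathcal P$, obtain $x^*\in\Lambda_n$ by the substitution
$$p\mapsto u,\qquad s\mapsto t,\qquad P\mapsto U.$$
Both $(a,x,x^*)$ and $(b,q,x^*)$ are cycles.

Any pair of sequences forms a cycle with $d$ unless it is $\{b,q\}$. Any pair not of the form $\{a,x\}$ with $x\in\mathcal P$ forms a cycle with $t$. In particular, the first hypothesis of Lemma 1 holds.

We build a saturated network while maintaining the following invariant.

> **(†)** If $v,v',w,w'$ are distinct, $N(v,w)=N(v,w')=a$, $N(v',w)=N(v',w')=b$ and $N(w,w')=r$, then $N(v,v')=D$.

Let $z$ be a new point with parents $v_1,v_2$. For each other old point $w$, consider the two unordered pairs $\{N(z,v_i),N(v_i,w)\}$, $i=1,2$. Define $N(z,w)$ by the first rule that applies:

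1. If both pairs are $\{a,b\}$, use $D$.
2. If neither pair is $\{b,q\}$, use $d$.
3. If one pair is $\{b,q\}$ and the other is $\{a,x\}$ with $x\in\mathcal P$, use $x^*$.
4. Otherwise use $t$.

By the preceding observations, and because $abD$ is a cycle, all triangles $zv_iw$ are cycles.

*The invariant is preserved.* The only edges at $z$ that can be labelled $a$, $b$ or $r$ are the two edges to its parents. So in a new instance of the hypothesis of (†), the point $z$ is $v$ or $v'$, and its parents are $w,w'$. Rule 1 supplies the required label.

*The triangles $zww'$ are cycles.* Suppose one is not. All entries of $N(z,w)$ and $N(z,w')$ lie in $\{d,D,t,u,U\}$, so a forbidden coordinate must be of type (F4). Hence $N(w,w')=r$, and both new labels came from Rule 3.

Number the parents so that $N(z,v_2)\in\{b,q\}$. For both $w$ and $w'$, the pair through $v_2$ is then $\{b,q\}$, and the pair through $v_1$ consists of $a$ and a member of $\mathcal P$.

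If $N(z,v_2)=b$, then $v_2ww'$ is a forbidden triangle $qqr$. If $N(z,v_1)=a$, then $v_1ww'$ is a forbidden triangle $xx'r$. Therefore, for some $x\in\mathcal P$,
$$N(z,v_1)=x,\quad N(z,v_2)=q,\quad N(v_1,w)=N(v_1,w')=a,\quad N(v_2,w)=N(v_2,w')=b.$$
By (†), $N(v_1,v_2)=D$. The demand being witnessed makes $(x,q,D)$ a cycle, so by (F5) no entry of $x$ is $p$. Now $N(z,w)=N(z,w')=x^*$, so each coordinate of the triangle $zww'$ is $UUr$ or $ttr$. Both are cycles, a contradiction.

Lemmas 1 and 3 now show that $\mathbf A$ is a relation algebra and give the required embedding. The classes wRRA and $\mathsf{RA}_5$ are closed under subalgebras, so the completion lies in neither. The last assertion of Theorem C follows from $\mathsf{RRA}\subseteq\mathbf S\mathsf{Ra}\mathsf{CA}_5\subseteq\mathsf{RA}_5$ [4, Ch. 13]. ∎

## 6. Proof of Theorem D

We follow Hirsch and Hodkinson in coding a tiling on the edges between two neighbourhoods of a point [3], and in using deterministic tilings [4, Ch. 18]. We use a different, integral algebra, and give the whole proof.

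### The tiles

A Wang tile is *blank* if its four colours are equal. Let $\Theta$ be a tile set with a distinguished *seed* tile. Define $\Theta_{ij}$ for $i,j\ge0$ as follows. Put $\Theta_{00}=\{\text{seed}\}$. Otherwise, $\Theta_{ij}$ consists of the tiles that fit to the right of some member of $\Theta_{i-1,j}$ (if $i>0$) and above some member of $\Theta_{i,j-1}$ (if $j>0$).

**Lemma 4.** From a Turing machine one can compute a finite tile set $\Theta$, with a seed and a blank tile, such that:

- if the machine halts on the empty tape, then some $\Theta_{ij}$ is empty;
- otherwise, some $\Theta$-tiling of $\mathbb Z^2$ uses both the seed and the blank tile.

*Proof.* This is a standard encoding. Let $Q$ be the set of cell contents, each a tape symbol possibly paired with a state. Let $\square$ be the empty cell and $q_0$ the initially scanned cell. Let $\delta(x,y,z)$ be the next content of a cell $y$ with neighbours $x,z$, undefined exactly when $y$ contains the halting state.

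Define a partial operation on $Q\sqcup Q^2$ by $x\circ y=(x,y)$ and $(x,y)\circ(y,z)=\delta(x,y,z)$, for $x,y,z\in Q$. In the boundary expressions $x\circ\square$ and $\square\circ x$ below, read $\square$ as $(\square,\square)$ when $x\in Q^2$. Put $F(0,0)=q_0$ and, for $i,j>0$,
$$F(i,0)=F(i-1,0)\circ\square,\quad F(0,j)=\square\circ F(0,j-1),\quad F(i,j)=F(i-1,j)\circ F(i,j-1).$$
The diagonal $i+j=2k$ lists the cells $-k,\dots,k$ at time $k$. So $F$ is total exactly when the machine never halts.

The colours are the elements of $Q\sqcup Q^2$, primed copies of them, and $\#$. Written as (left, bottom, right, top), the tiles are:

- the blank $(\#,\#,\#,\#)$ and the seed $(\#,\#,q_0',q_0')$;
- $(x',\#,z',z)$ for $z=x\circ\square$, and $(\#,y',z,z')$ for $z=\square\circ y$;
- $(x,y,z,z)$ for $z=x\circ y$.

By induction, $\Theta_{ij}$ consists of a single tile with output $F(i,j)$ if this value is defined, and is empty otherwise. If $F$ is total, these tiles fill a quadrant, and blank tiles fill the rest of the plane. ∎

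### The algebra

Let $\theta$ be a finite tile set with a distinguished blank tile. The *moves* are the four vectors $\pm e_1,\pm e_2$. For a move $m$, say that $t'$ *fits at $m$ from* $t$ if the tiles match when $t$ is placed at $0$ and $t'$ at $m$. For a tiling $f$, let $mf$ be the tiling $k\mapsto f(k+m)$.

The scheme $I_\theta$ has two kinds of labels.

- The *basic* labels are two self-converse *spokes* $g,h$ and the four moves. The converse of a move is the opposite vector.
- The *soft* labels are the pairs $(t,S)$, where $t\in\theta\cup\{\ast\}$ and $S$ is a set of ordered pairs of basic labels. We require $t\ne\ast$ if $S$ contains $(g,h)$ or $(h,g)$. The converse of $(t,S)$ is $(t,\{(\breve\beta,\breve\alpha):(\alpha,\beta)\in S\})$. If $t\neq\ast$, the label *carries the tile* $t$.

A labelled triangle is a cycle if the following hold for every ordering $x,y,z$ of its vertices.

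- **(T1)** If all three edges are basic, then one is a move and the other two are the same spoke.
- **(T2)** If $N(x,y)$ and $N(y,z)$ are basic and $N(x,z)=(t,S)$, then $(N(x,y),N(y,z))\in S$.
- **(T3)** If $N(x,y)$ is a move $m$, and $xz$ and $yz$ carry tiles $t$ and $t'$, then $t'$ fits at $m$ from $t$.

**Lemma 5.** If every tile of $\theta$ occurs in a $\theta$-tiling of $\mathbb Z^2$, then $I_\theta^+\in\mathsf{RRA}$.

*Proof.* Two labels $x,y$ extend to a cycle by $(\text{blank},\{(x,y)\})$ if both are basic, and by $(\ast,\emptyset)$ otherwise. By Lemma 1 it suffices to build a saturated network.

Start with one edge, declaring one of its ends older than the other. Add witnesses one at a time, *only for demands that have no witness yet*, treating every demand eventually. Call the initial edge, and the edges from points to their parents, *given*.

When $z$ is added, each non-given edge $zw$ receives a soft label $(t,S)$. Here $S$ consists of those pairs $(N(z,v),N(v,w))$, with $v$ a parent of $z$, whose entries are both basic. We put $t=\ast$ unless $S$ contains $(g,h)$ or $(h,g)$, in which case we must choose a tile. This ensures (T1) and (T2). It remains to choose the tiles so that (T3) holds.

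**Structural facts.** Let $G(o)$ and $H(o)$ be the sets of $g$-neighbours and $h$-neighbours of a point $o$. A *strand of $o$* is a connected component of $G(o)$ or of $H(o)$ under move edges. The following hold at every stage.

**(1)** *Basic edges are given. If both edges from a point to its parents are basic, then the edge between the parents is given.*

The first statement holds by construction. For the second, every demand for two basic labels on a non-given edge already has a witness when that edge is labelled.

**(2)** *Among the points joined to $o$ by given edges, each has at most one given edge to an older such point.*

Indeed, such a point is either younger than $o$, in which case $o$ is one of its two parents, or it is one of at most two such points older than $o$. Consequently the given edges among these points form a forest. In particular, each strand is a tree, and only its oldest point has no older neighbour in it.

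**(3)** *Let $Y$ be a strand of $o$, and let $v\notin Y\cup\{o\}$ be joined to distinct $y,y'\in Y$ by basic edges. Then neither edge is a move.*

By (2), $ov$ is not given. So by (1), neither $y$ nor $y'$ is younger than both $o$ and $v$. Hence the younger of $o,v$ has parents $y,y'$, and $yy'$ is given by (1). By (2), $yy'$ is an edge of the tree $Y$, so it is a move. Now apply (T1) to the triangle $vyy'$.

**Choosing the tiles.** For each point $o$ we maintain a map $\Phi_o$ from $G(o)\times H(o)$ to tilings, with two properties:

- the edge $xy$ carries the tile $\Phi_o(x,y)(0)$;
- $\Phi_o$ is *equivariant*: moving either argument along an edge labelled by a move $m$ replaces the value $f$ by $mf$.

For a new point $z$, the domain of $\Phi_z$ has at most one element. The corresponding edge carries a tile by (T1) and (T2), so the hypothesis on $\theta$ supplies a value. The only other maps that need extending are those of parents joined to $z$ by spokes.

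If neither given edge at $z$ is a spoke, no tiles need to be chosen.

If both are spokes, choose the blank tile everywhere, and extend the parents' maps by the blank tiling. This satisfies (T3) and the invariant, because $z$ has no move edges and, by (T1), its parents are not joined by a spoke.

In the remaining case, call the parents $o$ and $v$. By symmetry assume that $N(z,o)=g$ and that $zv$ is not a spoke. We choose an equivariant map $\varphi=\Phi_o(z,\cdot)$ on $H(o)$, and put the tile $\varphi(y)(0)$ on $zy$ for $y\in H(o)\setminus\{v\}$. Equivariance gives (T3) for the triangles $zyy'$. We must also satisfy (T3) for the triangles $zvy$, and respect the given tile on $zv$ if $v\in H(o)$.

*Case (a): $N(v,z)$ is a move $m$, and $v\in G(o)$.* Put $\varphi(y)=m\Phi_o(v,y)$. Shifts commute, so all requirements hold.

Outside case (a), $z$ forms a strand by itself, so we can choose $\varphi$ separately on each strand $Y\subseteq H(o)$. Since $Y$ is a tree, the value at one point can be any tiling, and it determines the rest. We use the blank tiling on $Y$ except where (b) or (c) prescribes otherwise. If $zv$ is soft and carries no tile, then $v\notin H(o)$ and there is nothing to check.

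*Case (b): $zv$ carries a tile $t$.* Choose a tiling $f$ with $f(0)=t$. If $v\in Y$, put $\varphi(v)=f$. If $v\notin Y$, then by (3) at most one $y\in Y$ is joined to $v$ by a move. If there is one, put $\varphi(y)=mf$, where $m=N(v,y)$. All requirements on $Y$ then hold.

*Case (c): $N(v,z)$ is a move $m$, and $v\notin G(o)$.* Then $ov$ is given by (1), and soft by (T1). Let $E$ be the set of $y\in Y$ such that $vy$ carries a tile. We claim that either all these tiles are blank or $|E|=1$. In the first event, the blank tiling works. Otherwise, let $E=\{y\}$ and put $\varphi(y)=mf$, where $f$ is a tiling with the tile of $vy$ at the origin.

To prove the claim, assume that $E$ is nonempty. Suppose first that some $y\in E$ is younger than both $o$ and $v$. One parent of $y$ is $o$. Since $ov$ is soft and $vy$ carries a tile, the other parent is either $v$ or a point joined to $y$ by a spoke. So $y$ has no move edge to an older point, and by (2) it is the oldest point of $Y$. Every point of $E$ is then younger than $o$ and $v$, and the same argument applies to it. Hence $E=\{y\}$.

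Otherwise all points of $E$ are older than the younger of $o,v$. If $o$ is the younger, then its parents include $v$ and all of $E$, so $|E|=1$.

Finally, suppose $v$ is the younger, with parents $o$ and $o'$. If $vo'$ is not a spoke, no tile was chosen when $v$ was added, so $E=\{o'\}$. If $vo'$ is a spoke, then for each $y\in E$ the tile on $vy$ was chosen when $v$ was added, by treating a strand $Y'$ of $o'$ containing $y$. As $vo$ is soft, this tile can be non-blank only through case (b). That requires either $o\in Y'$, or $o\notin Y'$ and a move edge from $o$ into $Y'$. The first possibility makes $oo'y$ a triangle of spokes, contradicting (T1). The second contradicts (3), since $oy$ is a spoke. So all the tiles are blank.

This proves the claim and completes the construction. ∎

### The reduction

Given a machine, compute $\Theta$ by Lemma 4. Consider the finitely many sets $\theta\subseteq\Theta$ that contain the seed and the blank tile.

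Suppose the machine never halts. Let $\theta$ be the set of tiles used in the tiling from Lemma 4. By Lemma 5, $I_\theta^+$ is representable, so it belongs to $\mathcal C$.

Suppose the machine halts, say $\Theta_{kl}=\emptyset$. Regard $g,h,e_1,e_2,\sigma$ as variables and define
$$G_0=g,\quad G_{i+1}=g\cdot(e_1;G_i),\qquad H_0=h,\quad H_{j+1}=h\cdot(H_j;\breve e_2),$$
$$T_{00}=\sigma,\qquad T_{ij}=(g;h)\cdot(\breve e_1;T_{i-1,j})\cdot(T_{i,j-1};e_2)\quad\text{for }(i,j)\neq(0,0),$$
omitting factors with a negative index.

If the relation $\sigma\cdot(G_k;H_l)$ is nonempty, there are points $o,x_0,\dots,x_k,y_0,\dots,y_l$ with
$$(x_i,o)\in g,\quad(o,y_j)\in h,\quad(x_i,x_{i+1})\in e_1,\quad(y_j,y_{j+1})\in e_2,\quad(x_0,y_0)\in\sigma.$$
By induction, $(x_i,y_j)\in T_{ij}$. So by Lemma 2, $\mathsf V$ satisfies
$$\sigma\cdot(G_k;H_l)\le1;T_{kl};1.$$

Evaluate this inequality in any $I_\theta^+$, taking $\sigma$ to be the join of the atoms that carry the seed. Then $G_k=g$ and $H_l=h$, so the left side is nonzero. Every atom below $g;h$ carries a tile. By (T3) and induction, every atom below $T_{ij}$ carries a tile in $\Theta_{ij}$. Hence $T_{kl}=0$, and $I_\theta^+\notin\mathsf V$.

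Thus the machine runs forever if and only if some $I_\theta^+$ is a relation algebra belonging to $\mathcal C$. These algebras are finite and computable from the machine, their identity is an atom, and the relation algebra axioms can be checked effectively. A decision procedure for $\mathcal C$ would therefore solve the halting problem. ∎
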